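\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title{Stable equivariant uniform rationality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a diagonalizable group, for instance a torus or a finite abelian group, acting on a smooth complex variety $X$. We determine when some product $X\times\A^m$, with trivial action on $\A^m$, is covered by invariant open subsets of linear representations. This happens if and only if every connected component of the fixed locus of every subgroup is $G$-stable and stably linearizable. For a torus, the condition says that these components are stably rational. There is no restriction on the dimension, the complexity or the weights. It follows that all Koras--Russell threefolds are stably $\Gm$-linearly uniformly rational, and that a toroidal pair is stably Zariski locally toric exactly when its strata are stably rational.
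\end{abstract}

\maketitle

\section*{Introduction}

A variety is \emph{uniformly rational} if it can be covered by Zariski open subsets of affine space. Gromov asked whether every smooth rational variety has this property \cite[3.5.E]{Gr}, see also \cite{BB}. Banecki proved the analogous statement for retract rationality \cite{Ba1} and then settled the stable form of the question: if $X$ is smooth and $X\times\A^1$ is rational, then $X\times\A^2$ is uniformly rational \cite[Theorem 1.6]{Ba2}.

The equivariant problem was introduced by Petitjean \cite{Pe}. He calls a $G$-variety \emph{$G$-linearly uniformly rational} if it is covered by invariant open subsets of representations of $G$. At a fixed point, this asks for a Zariski local version of Luna's \'etale slice theorem \cite{Lu}. Smooth rational varieties with a torus action of complexity at most one have this property. In complexity two, Petitjean established it for the Koras--Russell threefolds of the first kind and for some of the second kind. He also found two obstructions, attached to curves in the quotient surface: their genus and their Kumar--Murthy dimension. Without equivariance, Liendo and Petitjean proved uniform rationality for smooth rational affine varieties with a torus quotient of dimension at most one \cite{LP}.

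In this article we solve the stable equivariant problem for every diagonalizable group $G$. Our main result, Theorem \ref{main}, states that \emph{for a smooth $G$-variety $X$, some product $X\times\A^m$ is $G$-linearly uniformly rational if and only if, for every closed subgroup $K\subset G$, every connected component of $X^K$ is $G$-stable and stably linearizable}. The group acts trivially on $\A^m$. If $G$ is a torus, the condition is just that these components are stably rational. So the existence of linear Zariski charts is governed, stably, by the birational types of the fixed loci taken one at a time, and the way in which they are embedded or meet plays no role. In particular the genus obstruction of \cite{Pe} survives stabilization and the Kumar--Murthy obstruction does not. For trivial $G$ we recover Banecki's theorem that smooth stably rational varieties are stably uniformly rational. We do not try to minimize $m$, and we make no claim about Gromov's question before stabilization or about non-commutative groups.

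Banecki's proof combines a rescaling of the normal directions, which we borrow, with a generic projection that embeds a given divisor of $X$ in an affine space of dimension $\dim X$. The second ingredient is a form of Gabber's presentation lemma, and it does not carry over: an equivariant projection must send all fixed points to the fixed subspace, so it cannot be generic. Equivariant presentation lemmas are known for the group of order two \cite{Bac} and for cyclic $p$-groups, and there are counterexamples for other finite abelian groups \cite{Be}. We use an induction instead. After stabilization we construct a smooth invariant hypersurface whose fixed loci again satisfy the hypothesis, and which has one non-trivial weight fewer. Once this hypersurface is linearized, the unwanted branches of the divisor can be sent to infinity by changing a single coordinate.

Section 1 sets up graded local rings and describes the fixed loci near a point. The criterion is proved in Section 2. Section 3 applies it to tori and to $\Gm$-threefolds, and Section 4 gives varieties for which no stabilization helps. Section 5 treats toroidal pairs.

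\section{Preliminaries}

We work over $\C$. Throughout, $G$ is a diagonalizable group, and its characters are written additively. For a closed subgroup $K$ we write $K^\perp$ for the group of characters trivial on $K$. Every subgroup of the character group is of this form. A \emph{$G$-scheme} is a separated scheme of finite type with a $G$-action, covered by $G$-stable affine open subsets. This last condition is automatic for normal varieties when $G$ is a torus \cite{Su}, and for normal quasi-projective varieties in general. A \emph{$G$-variety} is an integral $G$-scheme. The phrase ``near $x$'' means ``on a $G$-stable open neighborhood of $x$''. The action on $\A^m$ is always trivial.

\subsection{Stable equivariant notions of rationality}

The set of points at which an equivariant birational map is a local isomorphism is open and $G$-stable, and the map is an open immersion on it. For smooth varieties, Zariski's Main Theorem shows that this is the set where the map is regular and \'etale.

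\begin{defn}
Let $X$ be a $G$-variety and $x\in X$.

i) Following \cite{Pe}, $X$ is \emph{$G$-linearly rational at $x$} if some equivariant birational map from $X$ to a representation is a local isomorphism at $x$. It is \emph{$G$-linearly uniformly rational} if this holds at every point.

ii) $X$ is \emph{stably linear at $x$} if some $X\times\A^m$ is $G$-linearly rational at $(x,0)$. It is \emph{stably $G$-linearly uniformly rational} if some $X\times\A^m$ is $G$-linearly uniformly rational.

iii) $X$ is \emph{stably linearizable} if some $X\times\A^m$ is equivariantly birational to a representation.
\end{defn}

By quasi-compactness and translation in $\A^m$, a $G$-variety is stably $G$-linearly uniformly rational if and only if it is stably linear at every point.

\subsection{Graded local rings}

Let $Z$ be a $G$-scheme, $x\in Z$ and $H=G_x$. The coordinate ring of a $G$-stable affine neighborhood of $x$ is graded by the characters of $G$. We write $A_{Z,x}$ for its localization at the homogeneous elements which do not vanish at $x$. If $Z$ is a variety, this ring is spanned by the semi-invariant rational functions regular at $x$.

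The weights of the homogeneous units of $A_{Z,x}$ form the group $H^\perp$, since homogeneous functions separate points. The homogeneous elements vanishing at $x$ span the unique maximal homogeneous ideal $\m$, and $A_{Z,x}/\m=\C[G/H]$. In particular Nakayama's lemma holds for finite graded modules. A homogeneous ideal $J$ is determined by $J\OO_{Z,x}$: if a homogeneous element $a$ lies in $J\OO_{Z,x}$, then the homogeneous ideal $(J:a)$ contains a unit.

In the rest of this subsection, $f$ is an equivariant morphism from a neighborhood of $x$ to a representation $V$. We assume that $f$ is quasi-finite at $x$ and that $v=f(x)$ has stabilizer $H$. We put $R=A_{V,v}$ and $A=A_{Z,x}$, and we write $\m_R$ for the maximal homogeneous ideal of $R$.

\begin{defn}
A \emph{finite model} of $f$ is a finite graded $R$-algebra $S$, with a maximal homogeneous ideal $\m_0$, whose localization at the invariants outside $\m_0$ is the $R$-algebra $A$. The other maximal homogeneous ideals of $S$ are called \emph{extra}.
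\end{defn}

By Nakayama's lemma all maximal homogeneous ideals of $S$ contain $\m_R$. Hence they are finite in number.

\begin{lem}\label{finite}
i) There is a finite model $S$ contained in $A$.

Let $S$ be any finite model and $J\subset\m_0$ a homogeneous ideal.

ii) If $R\to S/J$ is surjective, then $J$ contains an invariant which lies in no extra ideal.

iii) If $f$ is unramified at $x$ and $J$ is contained in no extra ideal, then $R\to A/JA$ is surjective.
\end{lem}

\begin{proof}
i) Assume $Z=\Spec C$, and let $c_1,\dots,c_n$ be homogeneous generators of $C$. The integral closure $C'$ of $\C[V]$ in $C$ is $G$-stable. The elements $a\in C'$ such that $a^Nc_j\in C'$ for all $j$ and all large $N$ form a $G$-stable ideal. By Zariski's Main Theorem this ideal does not vanish at $x$, so it contains a homogeneous $a$ with $a(x)\ne0$. Let $S\subset A$ be generated over $R$ by $a$ and the $a^Nc_j$. Then $S$ is finite over $R$, and $A$ is its localization at the homogeneous elements not vanishing at $x$. It suffices to invert invariants, because $R$ has units of all weights in $H^\perp$.

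ii) Being a quotient of $R$, the ring $S/J$ has only one maximal homogeneous ideal. So $J$ is comaximal with the product of the extra ideals. Write $1$ as a sum accordingly and take the components of weight zero.

iii) The ring $S/J$ has only one maximal homogeneous ideal, so it equals $A/JA$, which is therefore finite over $R$. The scheme $f^{-1}(Gv)=G\times^Hf^{-1}(v)$ coincides with the orbit $Gx$ near $x$. Hence $\m_RA=\m$. Since $R/\m_R=A/\m$, Nakayama's lemma applies.
\end{proof}

The next lemma is our substitute for generic projection. We denote by $L_\chi$ the affine line with a coordinate of weight $\chi$.

\begin{lem}\label{separate}
Let $z\in\m$ be homogeneous of weight $\chi$, and assume that $(f,z)$ is unramified at $x$. Suppose that one of the following holds:

a) $\chi=0$;

b) $R\to A/zA$ is surjective.

\noindent Then there are an invariant unit $u\in A$ and an element $z'\in uz+\m^2$ of weight $\chi$ such that $(f,z')$ induces a surjection $A_{V\times L_\chi,(v,0)}\to A$.
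\end{lem}

\begin{proof}
Let $S\subset A$ be a finite model of $f$. After multiplying $z$ by an invariant unit we have $z\in S$. For any $z'$ of the stated form, $(f,z')$ is unramified at $x$. By Lemma \ref{finite} iii) with $J=0$, it is enough to choose $z'$ so that $(f,z')$ has a finite model without extra ideals. Note that $R'=A_{V\times L_\chi,(v,0)}$ is a localization of the polynomial ring $R[w]$.

a) Choose an invariant $e\in\m_0^2$ congruent to $1$ modulo every extra ideal, and put $z'=z(1-e)+e$. Then $S$ is finite over $R[w]$ via $w\mapsto z'$, and $z'$ lies in no extra ideal. So $S\otimes_{R[w]}R'$ is the required model.

b) Put $J=zA\cap S$. Since $S/J$ embeds in $A/zA$, the map $R\to S/J$ is surjective. By Lemma \ref{finite} ii) there is an invariant $b\in J$ lying in no extra ideal. Since $J$ is finitely generated, there is an invariant $q\in S\setminus\m_0$ with $qJ\subset zS$. Thus
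\[
qb=zc
\]
for some $c\in S$ of weight $-\chi$. No maximal homogeneous ideal contains both $q$ and $b$, so the open sets $\{q\ne0\}$ and $\{b\neq0\}$ cover $\Spec S$. The formulas $[z:q]$ on the first and $[b:c]$ on the second define an equivariant $R$-morphism
\[
\varphi:\Spec S\longrightarrow\PP^1_R,
\]
which extends $z'=z/q$. It is finite because $S$ is finite over $R$. The preimage of the section $[0:1]$ is $\{q\ne0,\ z=0\}$. This set is contained in the zero set of $J$, and $J$ lies in no extra ideal. Therefore the coordinate ring of $\varphi^{-1}(\Spec R[w])$, tensored with $R'$, is a finite model of $(f,z')$ without extra ideals.
\end{proof}

\subsection{Fixed loci near a point}

Let now $Z$ be a smooth $G$-scheme, not necessarily connected. We keep the notation $H=G_x$ and $A=A_{Z,x}$. For a closed subgroup $K\subset H$, the fixed locus $Z^K$ is smooth, with tangent space $(T_xZ)^K$ at $x$. We write $F_K$ for its connected component through $x$, and $r(Z,x)$ for the codimension of $F_H$.

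\begin{defn}
i) \emph{Moving coordinates} at $x$ are homogeneous elements $z_1,\dots,z_r$ of $A$ whose differentials form a basis of the sum of the non-trivial $H$-eigenspaces of $T_x^*Z$. Here $r=r(Z,x)$.

ii) A \emph{presentation} at $x$ is an equivariant morphism $i$ from a neighborhood of $x$ to a representation $U$, such that $A_{U,i(x)}\to A$ is surjective and $H$ acts trivially on the normal space $U/di(T_xZ)$.
\end{defn}

Near $x$, a presentation is a closed immersion into a $G$-stable open subset of $U$. Its components in an eigenbasis are moving coordinates together with homogeneous elements of $A^H$. Near $i(x)$ the ideal of its image is generated by homogeneous elements with weights in $H^\perp$, hence by invariants. So $i$ is also a presentation at all points near $x$.

\begin{lem}\label{exist}
Any system of moving coordinates $z_1,\dots,z_r$ is part of a presentation, and it generates $A$ as an algebra over $A^H$.
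\end{lem}

\begin{proof}
Add homogeneous elements of $A^H$ to obtain a map which is unramified at $x$, including units whose weights generate $H^\perp$. Lemma \ref{separate} a), applied with $z=0$, provides one more invariant which makes this map a presentation. Then $A$ is generated by the components of the presentation and by inverses of homogeneous units, and the latter lie in $A^H$.
\end{proof}

Let $\chi_j$ be the weight of $z_j$. Near $x$, the locus $Z^K$ is defined by those $z_j$ with $\chi_j\notin K^\perp$. Let $\Lambda_K$ be the monoid generated by $H^\perp$ and by the $\chi_j$ which belong to $K^\perp$. By Lemma \ref{exist} it is the set of weights of $A_{Z^K,x}$. The following lemma is a local form of the vector bundle structure of \cite{KaR}, which is used in a similar way in \cite{LP}.

\begin{lem}\label{split}
For every $K\subset H$ there is a subgroup $K'$ with $K\subset K'\subset H$, such that $\Lambda_{K'}$ is a group and $Z^K$ near $x$ is equivariantly isomorphic to $Z^{K'}\times W$ near $(x,0)$, for some representation $W$. If $\Lambda_K$ is not a group, then $r(Z^{K'},x)<r(Z^K,x)$.
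\end{lem}

\begin{proof}
Let $\Lambda$ be the group of invertible elements of $\Lambda_K$, and define $K'$ by $K'^\perp=\Lambda$. A sum of elements of $\Lambda_K$ lies in $\Lambda$ only if every summand does. Hence $\Lambda_{K'}=\Lambda$. For the same reason, $A_{Z^K,x}$ is the direct sum of its subring of $K'$-invariants and of the ideal generated by the $z_j$ with $\chi_j\in\Lambda_K\setminus\Lambda$. This subring is therefore isomorphic to $A_{Z^{K'},x}$, and together with these $z_j$ it generates $A_{Z^K,x}$. We obtain, near $x$, an equivariant closed immersion of $Z^K$ into $Z^{K'}\times W$, where $W$ has these $z_j$ as coordinates. Both sides are smooth of the same dimension, so it is an isomorphism near $x$. If $\Lambda_K\ne\Lambda$, there is at least one such $z_j$.
\end{proof}

\section{A criterion for stable $G$-linear rationality}

In this section $X$ is a smooth $G$-variety, $x\in X$, $H=G_x$ and $A=A_{X,x}$.

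\subsection{Rectification of presentations}

Two presentations $i$ and $i'$ at $x$, with targets $U$ and $U'$, are \emph{equivalent} if there is an equivariant birational map $\alpha:U\times\A^a\dashrightarrow U'\times\A^b$ which is a local isomorphism at $(i(x),0)$ and satisfies $\alpha\circ(i,0)=(i',0)$. The following lemma adapts the classical device of comparing two embeddings by adding variables, for which see \cite{Sr}. Here only invariant variables may be added.

\begin{lem}\label{equiv}
Any two presentations at $x$ are equivalent.
\end{lem}

\begin{proof}
We use two operations on a presentation $i$ with target $U$.

First, we may append a homogeneous element $a\in A^H$ to the components of $i$. Indeed, lift $a$ to a homogeneous $\tilde a\in A_{U,i(x)}$, and choose a homogeneous unit $\mu$ of that ring with the same weight. Then $(p,t)\mapsto(p,\mu(p)t+\tilde a(p))$ is an equivalence between $i$ and $(i,a)$.

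Second, let $z_1,\dots,z_r$ be the moving coordinates of $i$. Let $z'\in A$ be homogeneous, and suppose that $dz'$ at $x$ is a combination of the $dz_k$ in which $dz_j$ occurs. Then we may replace $z_j$ by $z'$, at the cost of appending elements of $A^H$. Indeed, Lemma \ref{exist} gives
\[
z'=az_j+\sum_k b_kM_k,
\]
where the $M_k$ are non-constant monomials in the moving coordinates other than $z_j$, and $a$ and the $b_k$ are homogeneous elements of $A^H$. The coefficient of $dz_j$ in $dz'$ is $a(x)$, so $a(x)\ne0$. Append $a$ and the $b_k$ to $i$. The displayed formula is then a birational change of one coordinate of the target, which is equivariant and is a local isomorphism at the image of $x$.

By the Steinitz exchange lemma, the second operation reduces us to two presentations with the same moving coordinates. We then append to each one the remaining components of the other.
\end{proof}

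\begin{defn}
A \emph{rectification} of a presentation $i$ with target $U$ is an equivariant birational map $\Phi:X\times\A^m\dashrightarrow U$ which, for general $p\in X$, is a local isomorphism at $(p,0)$ with $\Phi(p,0)=i(p)$. Its \emph{degeneracy locus} is the set of $p\in X$ such that $\Phi$ is not a local isomorphism at $(p,0)$.

A closed $G$-stable subset $B\ne X$ is \emph{admissible} at $x$ if, near $x$, it contains the degeneracy locus of a rectification of some presentation at $x$.
\end{defn}

\begin{lem}\label{admissible}
i) If $B$ is admissible at $x$, then every presentation at $x$ has, after appending zeros, a rectification whose degeneracy locus lies in $B$ near $x$.

ii) For every point $y$ near $x$ at which $X$ is stably linear, there is a subset $B$, admissible at $x$, with $y\notin B$.
\end{lem}

\begin{proof}
For i), compose the given rectification with an equivalence from Lemma \ref{equiv}. For ii), fix a presentation $i$ at $x$. It is also a presentation at $y$. Let $\Phi_0$ be an equivariant birational map from $X\times\A^m$ to a representation which is a local isomorphism at $(y,0)$. Its restriction $j$ to $X\times\{0\}$ is a presentation at $y$. Lemma \ref{equiv}, applied at $y$, gives an equivalence $\alpha$ from $j$ to $i$. Then $\alpha\circ(\Phi_0\times\mathrm{id})$ is a rectification of $(i,0)$, and its degeneracy locus $B$ does not contain $y$.
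\end{proof}

\subsection{Removing the degeneracy locus}

\begin{lem}\label{denominators}
Let $\OO$ be a regular local ring, $I$ an ideal such that $\OO/I$ is regular, and $g\in\OO\setminus I$. Let $\phi\in I^e\OO_I$ be regular at every prime which contains $I$ and not $g$. Then, for all large $k$, we can write $\phi=a/(g^k+b)$ with $a\in I^e$ and $b\in I$.
\end{lem}

\begin{proof}
Let $\mathfrak d$ be the ideal of denominators of $\phi$. By hypothesis $g$ lies in the radical of $\mathfrak d+I$, so $\mathfrak d$ contains an element $g^k+b$. Finally $I^e\OO_I\cap\OO=I^e$, because $I$ is a prime generated by a regular sequence.
\end{proof}

A \emph{chart} at $x$ is an equivariant rational map $\pi$ from $X$ to a representation $V$ which is \'etale at $x$ and satisfies $G_{\pi(x)}=H$. The second half of the next proof follows the rescaling argument of \cite[Lemma 3.1 and Theorem 3.4]{Ba2}.

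\begin{prop}\label{key}
Let $B$ be an admissible subset containing $x$. Suppose that there is a chart $\pi:X\dashrightarrow V$ at $x$ such that $A_{V,\pi(x)}\to A_{B,x}$ is surjective. Then $X$ is stably linear at $x$.
\end{prop}

\begin{proof}
We regard $R=A_{V,\pi(x)}$ as a subring of $A$.

1) We first enlarge $B$ to a principal invariant divisor. Let $S\subset A$ be a finite model of $\pi$. If it has no extra ideal, then $R=A$ by Lemma \ref{finite} iii), and we are done. Otherwise, let $J$ be the ideal of $B$ in $S$. By hypothesis $R\to S/J$ is surjective, so $J$ contains an invariant $h$ lying in no extra ideal. Then $h\neq 0$, and $R\to A/hA$ is surjective by Lemma \ref{finite} iii).

Since $\pi$ identifies the completed local rings, the kernel of this surjection generates the ideal $h\OO_{X,x}$. Hence it contains a homogeneous element $\gamma$ such that $\gamma/h$ is a unit of $A$. After multiplying by a unit of $R$ we may take $\gamma$ invariant. Thus $\gamma\in R$ is non-zero, vanishes on $B$ near $x$, and satisfies $A=R+\gamma A$. By iteration,
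\begin{equation}\label{approx}
A=R+\gamma^NA\qquad\text{for all }N\ge1.
\end{equation}

2) By Lemma \ref{separate} a) and Lemma \ref{admissible} i), there is a presentation $i=(\pi,\beta)$ with target $U=V\times\A^m$ which has a rectification $\Phi:X\times\A^m\dashrightarrow U$ with degeneracy locus in $\{\gamma=0\}$ near $x$. Write $\Phi^{-1}=(\rho,\theta_1,\dots,\theta_m)$. Let $t_1,\dots,t_m$ be the last coordinates of $U$, and let $I$ be the ideal of $i(X)$ in $\OO=\OO_{U,i(x)}$.

The matrix $P=(\partial\theta_a/\partial t_b)\circ i$ has invariant entries. It is regular and invertible near $x$ outside $\{\gamma=0\}$, because $\pi$ is \'etale. Replacing $\theta$ by $(P\circ\rho)^{-1}\theta$, we may assume that $P$ is the identity. Choose generators $u_1,\dots,u_m$ of $I$ such that $(\partial u_a/\partial t_b)\circ i$ is also the identity. Then $\theta_a-u_a\in I^2\OO_I$.

Let $\phi$ run through a finite set consisting of $\gamma$ and of generators of the coordinate ring of an affine neighborhood of $x$. Choose lifts $\tilde\phi\in\OO$, with $\tilde\gamma=\gamma$. By Lemma \ref{denominators} there is an integer $k$ such that
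\begin{equation}\label{fractions}
\phi\circ\rho-\tilde\phi\in\frac{I}{\gamma^k+I},\qquad
\theta_a-u_a\in\frac{I^2}{\gamma^k+I},
\end{equation}
where the right-hand sides denote the corresponding sets of fractions.

3) Fix $N>k$. By \eqref{approx} we can write $\beta=\tau+\gamma^N\beta'$, where $\tau\in R^m$ and $\beta'\in A^m$ have invariant components. Put
\[
\sigma(v,t)=(v,\tau(v)+\gamma(v)^Nt),\qquad i'=(\pi,\beta').
\]
Then $\sigma$ is an equivariant birational self-map of $U$, and $\sigma\circ i'=i$. In particular $i'$ is a presentation. Let $I'$ be the ideal of $i'(X)$ in $\OO'=\OO_{U,i'(x)}$. We pull back all functions by $\sigma$ without changing their names, so that $\OO\subset\OO'$. We claim that
\[
I\OO'=\gamma^NI'.
\]
This can be checked after completion. There $\beta$ and $\beta'$ become power series on $V$, the two ideals $I$ and $I'$ are generated by the components of $t-\beta$ and $t-\beta'$ respectively, and $\sigma^*(t-\beta)=\gamma^N(t-\beta')$.

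It follows that each element of $\gamma^k+I$ is $\gamma^k$ times a unit of $\OO'$. So \eqref{fractions} gives
\[
\phi\circ\rho\in\tilde\phi+\gamma I',\qquad \theta_a\in u_a+\gamma^NI'^2 .
\]
By the first relation, $\rho$ is regular at $i'(x)$, it is inverse to $i'$ on $i'(X)$, and $\gamma\circ\rho$ is $\gamma$ times a unit. By the second, the functions $\theta_a/(\gamma\circ\rho)^N$ are regular and generate $I'$. Therefore the equivariant birational map
\[
\bigl(\rho,\ \theta/(\gamma\circ\rho)^N\bigr):U\dashrightarrow X\times\A^m
\]
is \'etale at $i'(x)$ and sends this point to $(x,0)$. Its inverse is the required local isomorphism.
\end{proof}

\subsection{The criterion}

\begin{thm}\label{main}
Let $G$ be a diagonalizable group, $X$ a smooth $G$-variety and $x\in X$. The following are equivalent:

1) $X$ is stably linear at $x$.

2) For every closed subgroup $K\subset G_x$, the connected component $F_K$ of $X^K$ through $x$ is $G$-stable and stably linearizable.

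\noindent Consequently, $X$ is stably $G$-linearly uniformly rational if and only if, for every closed subgroup $K\subset G$, every connected component of $X^K$ is $G$-stable and stably linearizable.
\end{thm}

The trivial subgroup is included, so 2) requires $X$ itself to be stably linearizable. If $x$ is a fixed point, then 1) says that $(x,0)\in X\times\A^m$ and $0\in T_xX\times\A^m$ have equivariantly isomorphic Zariski neighborhoods for some $m$.

\begin{proof}
Suppose that a $G$-stable neighborhood $\Omega$ of $(x,0)$ in $X\times\A^m$ is equivariantly isomorphic to an open subset of a representation $V$. Then $\Omega^K$ is open in the representation $V^K$. So it is irreducible and $G$-stable, and it is dense in $F_K\times\A^m$. This proves that 1) implies 2).

We prove the converse by induction on $r=r(X,x)$. Replacing $(X,x)$ by $(X\times\A^l,(x,0))$ changes neither $r$ nor the two conditions. If some admissible subset does not contain $x$, then $X$ is stably linear at $x$ by definition. So we may assume that all admissible subsets constructed below contain $x$.

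\smallskip
\emph{Step 1: the case $r=0$.} Here $H$ acts trivially on $X$. Being stably linearizable, $X$ is stably linear at a general point. By Lemma \ref{admissible} there is an admissible subset $B$.

Choose homogeneous units $e_1,\dots,e_l$ of $A$ whose weights generate $H^\perp$. On $X\times\A^l$ the functions $e_j(1+s_j)$ define an equivariant map $e$ to a representation, which is smooth at $(x,0)$. Its fiber $Q$ through this point projects isomorphically onto a neighborhood of $x$ in $X$. So $Q$ is not contained in the admissible subset $B\times\A^l$. Every homogeneous function is an invariant times a Laurent monomial in the components of $e$. Hence there are invariants $t_1,\dots,t_d$ which restrict to local coordinates on $Q$ centered at $(x,0)$.

Replace $t_j$ by $t_j-t_d^{N^j}$ for $j<d$, with $N$ large. By the usual argument for Weierstrass preparation, the curve germ $\{t_1=\dots=t_{d-1}=0\}$ in $Q$ is then not contained in $B\times\A^l$. Thus $f=(e,t_1,\dots,t_{d-1})$ is quasi-finite on $B\times\A^l$ at $(x,0)$, and $(f,t_d)$ is a chart. Apply Lemma \ref{separate} a) to $B\times\A^l$ and $z=t_d$, and lift $z'$ to an element of the same form on $X\times\A^l$. We obtain a chart $(f,z')$ to which Proposition \ref{key} applies.

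\smallskip
From now on $r\ge1$. Let $z_1,\dots,z_r$ be moving coordinates with weights $\chi_1,\dots,\chi_r$, and put $K_1=H\cap\ker\chi_1$.

\smallskip
\emph{Step 2: if $C\subset F_{K_1}$ is an irreducible subvariety through $x$ on which $z_1$ is not identically zero, then some admissible subset does not contain $C$.}

Let $y$ be a general point of $C$. The function $z_1$ does not vanish at $y$, and neither do finitely many chosen homogeneous units whose weights generate $H^\perp$. Hence $G_y=K_1$. For $K\subset K_1$ the component of $X^K$ through $y$ is $F_K$, so 2) holds at $y$. Moreover $r(X,y)=\operatorname{codim}F_{K_1}<r$. By induction $X$ is stably linear at $y$, and Lemma \ref{admissible} ii) gives the assertion.

\smallskip
\emph{Step 3: construction of a stably linear hypersurface.} If $\Lambda_{\{1\}}$ is not a group, Lemma \ref{split} identifies $X$ near $x$ with $F_{K'}\times W$, where $r(F_{K'},x)<r$. The fixed components of $F_{K'}$ through $x$ are the $F_{KK'}$, so the theorem follows by induction. We therefore assume that $\Lambda_{\{1\}}$ is a group. By Step 2 we can fix an admissible subset $B$ which does not contain $F_{K_1}$.

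For $K\subset H$, let $\Lambda'_K$ be the monoid generated by $H^\perp$ and by the $\chi_j\in K^\perp$ with $j\ge2$. Call $K$ \emph{mobile} if $\Lambda'_K$ is a group containing $\chi_1$. Both $F_K$ and $\Lambda_K'$ depend only on the set of $j$ with $\chi_j\in K^\perp$, so only finitely many $K$ need to be considered. If $K$ is mobile, then $K\subset K_1$, and hence $F_K\not\subset B$. Moreover there is an element $M_K$ of weight $\chi_1$ which is a homogeneous unit times a monomial in those $z_j$ with $j\geq2$ and $\chi_j\in K^\perp$. No prime divisor of $F_K$ through $x$ lies in the zero sets of both $z_1$ and $M_K$, and only finitely many prime divisors of $F_K$ lie in $B$. Replace $z_1$ by $z_1+\sum_Kc_KM_K$, with general constants $c_K$. Then, for every mobile $K$, the component $E_K$ of $F_K\cap\{z_1=0\}$ through $x$ is not contained in $B$.

There is a non-zero invariant $g\in A$ which vanishes on $B$ and on none of these $E_K$. Indeed, some homogeneous element of the ideal of $B$ is non-zero on $E_K$. By Lemma \ref{exist} its weight lies in the group $\Lambda'_K$, so we can multiply it by an element of opposite weight which is non-zero on $E_K$. The same argument applies to $X$ and the group $\Lambda_{\{1\}}$. We take for $g$ a general linear combination of the invariants so obtained.

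By Lemmas \ref{exist} and \ref{admissible}, there is a rectification $\Phi:X\times\A^m\dashrightarrow U$ of a presentation with first component $z_1$, whose degeneracy locus lies in $B$ near $x$. Put
\[
\Phi'(p,t)=\Phi(p,g(p)^Nt),
\]
and let $\zeta$ be the first component of $\Phi'$. Apply Lemma \ref{denominators} to the first component of $\Phi$ minus $z_1$, with $I=(t_1,\dots,t_m)\subset\OO_{X\times\A^m,(x,0)}$. It shows that, for large $N$, the function $\zeta$ is regular at $(x,0)$ and lies in $z_1+I$. Its weight $\chi_1$ is non-trivial on $H$, so $d\zeta=dz_1$ at this point. Thus
\[
X'=\{\zeta=0\}\subset X\times\A^m
\]
is a smooth $G$-stable hypersurface near $(x,0)$, with moving coordinates $z_2,\dots,z_r$. Its monoids are the $\Lambda'_K$.

We claim that for every $K\subset H$ the component $F'_K$ of $X'^K$ through $(x,0)$ is $G$-stable and stably linearizable. By Lemma \ref{split} we may assume that $\Lambda'_K$ is a group.

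If $K$ is not mobile, define $K'\subset H$ by $K'^\perp=\Lambda'_K$. Then $\chi_1\notin K'^\perp$, while for $j\ge2$ we have $\chi_j\in K'^\perp$ exactly when $\chi_j\in K^\perp$. So $X'^K$ and $(X\times\A^m)^{K'}$ have the same equations in the moving coordinates $\zeta,z_2,\dots,z_r$. Hence $F'_K=F_{K'}\times\A^m$ near $(x,0)$, and the claim follows from 2).

If $K$ is mobile, then $F'_K$ contains $E_K\times\{0\}$ near $(x,0)$. The map $\Phi'$ is a local isomorphism at a general point of $E_K\times\{0\}$, since $g$ does not vanish there. Let $\Omega$ be the $G$-stable open set on which $\Phi'$ is an open immersion. Then $\Phi'$ identifies $X'\cap\Omega$ with an open subset of the first coordinate hyperplane $U_1\subset U$. Therefore $(X'\cap\Omega)^K$ is an open subset of the representation $U_1^K$. It is irreducible and $G$-stable and it meets $F'_K$, so it is dense in $F'_K$. This proves the claim.

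In particular the component of $X'$ through $(x,0)$ is a $G$-variety satisfying 2), with $r-1$ moving coordinates. By induction it is stably linear at $(x,0)$.

\smallskip
\emph{Step 4: conclusion.} After replacing $X$ by a product with an affine space and $z_1$ by $\zeta$, we may assume that the hypersurface $\{z_1=0\}$ is isomorphic near $x$ to an open subset of a representation $V_1$. Lift the coordinates of this isomorphism to homogeneous elements of $A$. We get an equivariant map $f:X\dashrightarrow V_1$ such that $(f,z_1)$ is a chart at $x$ and
\[
A_{V_1,f(x)}\longrightarrow A/z_1A
\]
is an isomorphism.

Let $C$ be the component through $x$ of the fiber of $f$. It is an $H$-stable curve, smooth at $x$, with local coordinate $z_1$. The group $K_1$ acts trivially on $T_xC$, so $C\subset F_{K_1}$. Step 2, applied to the new $X$, gives an admissible subset $B$ which does not contain $C$. Then $f|_B$ is quasi-finite at $x$, and hypothesis b) of Lemma \ref{separate} holds for $Z=B$ and $z=z_1$. Lift the resulting element $z'$ to an element of the same form in $A$. Then $(f,z')$ is a chart satisfying the hypothesis of Proposition \ref{key}. Hence $X$ is stably linear at $x$.
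\end{proof}

\section{Examples of stably linearly uniformly rational varieties}

\subsection{Torus actions}

For a torus, the group action disappears from the hypothesis on the fixed loci.

\begin{cor}\label{torus}
Let $\T$ be a torus. A smooth $\T$-variety $X$ is stably $\T$-linearly uniformly rational if and only if every connected component of $X^K$ is stably rational, for every closed subgroup $K\subset\T$. The corresponding statement holds at each point.
\end{cor}

\begin{proof}
Each component $F$ is $\T$-stable, since $\T$ is connected. Let $\T'$ be the quotient torus acting faithfully on $F$. By Hilbert's Theorem 90, $F$ is equivariantly birational to $Q\times\T'$, with trivial action on $Q$. As $\T'$ is open in a representation, $F$ is stably linearizable if and only if it is stably rational. Now apply Theorem \ref{main}.
\end{proof}

\subsection{$\Gm$-threefolds}

\begin{cor}\label{threefolds}
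A smooth threefold $X$ with a non-trivial $\Gm$-action is stably $\Gm$-linearly uniformly rational if and only if $X$ and all components of the fixed loci of subgroups are rational.
\end{cor}

\begin{proof}
Stably rational curves and surfaces are rational, and $X$ is birational to the product of a surface with a line.
\end{proof}

A \emph{Koras--Russell threefold} is a smooth contractible affine threefold with a faithful hyperbolic $\Gm$-action having a unique fixed point, whose quotient is isomorphic to the quotient of the tangent representation \cite{KoR}.

\begin{prop}
Every Koras--Russell threefold $X$ is stably $\Gm$-linearly uniformly rational.
\end{prop}

\begin{proof}
The quotient is a toric surface, so $X$ is rational. A one-dimensional component of a fixed locus contains a dense orbit, so it is rational. A two-dimensional component $F$ is a component of $X^{\mu_p}$ for some prime $p$. By Smith theory $X^{\mu_p}$ has the $\mathbb{F}_p$-homology of a point, so $b_1(F)=0$. The action on $F$ is non-trivial, so $F$ is birational to $C\times\A^1$ for a curve $C$. Since $2g(C)\le b_1(F)$, the surface $F$ is rational. Corollary \ref{threefolds} applies.
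\end{proof}

The next family shows what becomes of the two obstructions of \cite{Pe}. Let $C_j=\{g_j(u,v)=0\}$, for $j=1,2$, be smooth irreducible curves in $\A^2$ which pass through the origin and meet transversally. Let $p,q\ge2$ be coprime, and put
\[
X(C_1,C_2)=\{g_1(yw,yx)/y=z^p,\quad g_2(yw,yx)/y=t^q\}\subset\A^5 .
\]
The group $\Gm$ acts on $(w,x,y,z,t)$ with weights $(pq,pq,-pq,q,p)$.

\begin{prop}\label{family}
The threefold $X(C_1,C_2)$ is smooth and rational. It is stably $\Gm$-linearly uniformly rational if and only if $C_1$ and $C_2$ are rational.
\end{prop}

\begin{proof}
Where $y\ne0$, the equations read $g_1(u,v)=yz^p$ and $g_2(u,v)=yt^q$, and smoothness follows from the hypotheses on the curves. Along $y=0$ it follows from the independence of the linear parts of $g_1$ and $g_2$. The dense open subset $\{yzt\neq0\}$ is a $\Gm$-torsor over $\A^2\setminus(C_1\cup C_2)$, so the threefold is rational.

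The fixed loci of the non-trivial subgroups are the origin, $\{z=t=0\}$, $\{z=0\}$ and $\{t=0\}$. The second is a finite union of orbits. The last two are birational to $C_1\times\A^1$ and $C_2\times\A^1$. We conclude by Corollary \ref{threefolds}.
\end{proof}

The threefold of \cite[\S4.2]{Pe} belongs to this family, with both curves isomorphic to $\A^1$. It is shown there, by means of the Kumar--Murthy dimension, that it is not $\Gm$-uniformly rational. By Proposition \ref{family} its product with a suitable affine space is $\Gm$-linearly uniformly rational.

\section{Examples for which stabilization does not help}

Taking a curve of positive genus in Proposition \ref{family} gives a smooth rational threefold with a single $\Gm$-fixed point which is not stably linear there. So the conditions on proper subgroups in Corollary \ref{torus} cannot be dropped. Projective examples come from blow-ups, whose effect can be described completely.

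\begin{prop}\label{blowup}
Let $X$ be a smooth $\T$-variety and let $\tilde X$ be its blow-up along a smooth closed $\T$-stable subvariety $Z\ne X$ with normal bundle $N$. Then $\tilde X$ is stably $\T$-linearly uniformly rational if and only if the following two conditions hold:

1) $X$ is stably $\T$-linearly uniformly rational.

2) For every closed subgroup $K$, every component of $Z^K$ over which $K$ acts non-trivially on $N$ is stably rational.
\end{prop}

\begin{proof}
The components of $\tilde X^K$ are of two kinds. The first are the strict transforms of the components of $X^K$ not contained in $Z$. The others are the projective bundles $\PP(N_\psi)$ over components of $Z^K$, where $N_\psi\ne0$ is the eigenbundle of a non-trivial character $\psi$ of $K$. A component of $X^K$ contained in $Z$ is a component of $Z^K$ over which $N^K=0$, so it is the base of such a bundle. Now apply Corollary \ref{torus}.
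\end{proof}

In particular the property descends along smooth equivariant blow-downs.

\begin{example}
Let $Z\subset\PP^n$ be smooth and not stably rational. Let $\Gm$ act on the second factor of $\PP^n\times\PP^1$ in the standard way. The blow-up of $Z\times\{0\}$ is uniformly rational by \cite[Proposition 2.6]{BB}. By Proposition \ref{blowup}, none of its products with an affine space is $\Gm$-linearly uniformly rational.
\end{example}

\section{Toroidal pairs}

We end with a consequence whose statement involves no group action. Let $Y$ be a normal variety and $D$ a reduced divisor. The pair $(Y,D)$ is \emph{toroidal} if $Y$ is covered by Zariski open subsets having \'etale maps to toric varieties, under which $D$ is the preimage of the toric boundary. Its \emph{strata} are, locally, the components of the preimages of the torus orbits, and $Y\setminus D$ is one of them. We call the pair \emph{Zariski locally toric} if the \'etale maps can be chosen to be open immersions.

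\begin{thm}
Let $(Y,D)$ be a toroidal pair, for instance a smooth variety with a simple normal crossing divisor. Then $(Y\times\A^m,D\times\A^m)$ is Zariski locally toric for some $m$ if and only if all strata of $(Y,D)$ are stably rational.
\end{thm}

\begin{proof}
The condition is necessary, because the strata are determined by the pair and the strata of a toric pair are tori.

For the converse, it suffices to work near a point $y\in Y$. We may assume that $Y$ is affine and has a smooth morphism $f:Y\to Y_\sigma$ to the toric variety of a cone $\sigma$ of full dimension in a lattice $N$, such that $f(y)$ is the fixed point $o$ and $D$ is the preimage of the boundary. Let $n_1,\dots,n_k$ be non-zero generators of the monoid $\sigma\cap N$. Let $V=\C^{2k}$, with coordinates $a_j,b_j$, and define a toric morphism $V\to Y_\sigma$ by
\[
\chi^\mu\longmapsto\prod_j(a_jb_j)^{\langle\mu,n_j\rangle}.
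\]
The map $\mathbb{Z}^{2k}\to N$ is surjective, so the kernel $\T$ of the induced homomorphism of tori is a torus, and $Y_\sigma=V/\!/\T$. Put $X=Y\times_{Y_\sigma}V$ and $x=(y,0)$. Then $X$ is smooth over $V$ and $X/\!/\T=Y$. In particular $X$ is a smooth $\T$-variety, and $x$ is a fixed point.

For $K\subset\T$, the locus $X^K$ is the preimage of the coordinate subspace $V^K$. Let $O$ be the open torus of $V^K$, and $O'$ its image, which is an orbit of $Y_\sigma$. The map $O\to O'$ is surjective on cocharacters, so it is a projection with a torus as fiber. Hence $X^K$ has a dense open subset isomorphic to the product of $f^{-1}(O')$ with a torus, and its components are stably rational.

By Corollary \ref{torus}, $X\times\A^m$ near $(x,0)$ is equivariantly isomorphic, for some $m$, to its tangent representation $V\times\A^d$ near the origin. Taking invariants in the graded local rings gives
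\[
\OO_{Y\times\A^m,(y,0)}\simeq\OO_{Y_\sigma\times\A^d,(o,0)}.
\]
The action on $V$ is free over the open orbit of $Y_\sigma$. Every other fiber contains a point with $a_j=b_j=0$ for some $j$, and such a point has a non-trivial stabilizer. So on both sides the boundary is the image of the locus where $\T$ does not act freely, and the isomorphism preserves it.
\end{proof}

\begin{example}
Let $Y$ be a stably rational threefold, and suppose that a neighborhood of $y\in Y$ has an \'etale map to the quadric cone $Q=\{ab=cd\}$ sending $y$ to the vertex. Write $Q=V/\!/\Gm$, where $V$ has weights $(1,1,-1,-1)$. On the pull-back of $V$ to this neighborhood, every non-trivial subgroup has only isolated fixed points. The same argument therefore shows that, for some $m$, the variety $Y\times\A^m$ near $(y,0)$ is isomorphic to an open subset of $Q\times\A^m$. No boundary divisor is needed here.
\end{example}

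\begin{thebibliography}{KaR}

\bibitem[Bac]{Bac} T. Bachmann, \emph{A $C_2$-equivariant Gabber presentation lemma}, arXiv:2310.08125.

\bibitem[Ba1]{Ba1} J. Banecki, \emph{Retract rational varieties are uniformly retract rational}, arXiv:2411.17892.

\bibitem[Ba2]{Ba2} J. Banecki, \emph{Uniform rationality of products with the plane}, arXiv:2508.07729.

\bibitem[Be]{Be} F. Belfiori, \emph{An equivariant version of Gabber's lemma}, arXiv:2609.21771.

\bibitem[BB]{BB} F. Bogomolov and C. B\"ohning, \emph{On uniformly rational varieties}, arXiv:1307.0102.

\bibitem[Gr]{Gr} M. Gromov, \emph{Oka's principle for holomorphic sections of elliptic bundles}, J. Amer. Math. Soc. 2 (1989), 851--897.

\bibitem[KaR]{KaR} T. Kambayashi and P. Russell, \emph{On linearizing algebraic torus actions}, J. Pure Appl. Algebra 23 (1982), 243--250.

\bibitem[KoR]{KoR} M. Koras and P. Russell, \emph{Contractible threefolds and $\C^*$-actions on $\C^3$}, J. Algebraic Geom. 6 (1997), 671--695.

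\bibitem[LP]{LP} A. Liendo and C. Petitjean, \emph{Uniformly rational varieties with torus action}, arXiv:1701.05817.

\bibitem[Lu]{Lu} D. Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France 33 (1973), 81--105.

\bibitem[Pe]{Pe} C. Petitjean, \emph{Equivariantly uniformly rational varieties}, arXiv:1505.03108.

\bibitem[Sr]{Sr} V. Srinivas, \emph{On the embedding dimension of an affine variety}, Math. Ann. 289 (1991), 125--132.

\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974), 1--28.

\end{thebibliography}

\end{document}
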